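\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H^2_{\mathbb C}}
\newcommand{\X}{\mathcal X}
\newcommand{\uu}{\mathbf u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\modU}{\langle U\rangle\backslash}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Spherical CR uniformization of Whitehead link surgeries\\
by discrete convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

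\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Acosta's theorems on spherical CR structures on Dehn
surgeries of the Whitehead link complement. The holonomy groups act on a
triangulation of the real hyperbolic plane, and each point of the closed
complex ball defines a function on its vertices. A sum of squares identity and
one elementary estimate show that this function is convex. Convexity gives
discreteness, the domain of discontinuity and the incidences of the faces of a
fundamental domain, without the Poincar\'e polyhedron theorem. The proof covers
every order $n\geq4$ and the whole loxodromic interval, and it shows that all
the structures are uniformizations.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A spherical CR structure on a $3$-manifold is an atlas with values in
$S^3=\partial\HH$ and transition maps in $\mathrm{PU}(2,1)$. It is a
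\emph{uniformization} if the manifold is the quotient of the domain of
discontinuity of its holonomy group. Schwartz uniformized the Whitehead link
complement $WLC$ and proved a non-effective surgery theorem \cite{Sch07}.
Deraux and Falbel uniformized the figure eight knot complement \cite{DF15}.
Parker and Will \cite{PW17} found a second uniformization of $WLC$, in a family
of representations with two parameters $(\alpha_1,\alpha_2)$. It occurs at
$(0,\alpha_2^{\lim})$, where $\cos^2\alpha_2^{\lim}=3/8$.

Acosta \cite{Aco19} showed that varying $\alpha_2$ produces explicit Dehn
surgeries on the first cusp $T_1$. We prove his results in the following form.
The representations and the marking of $T_1$ are recalled in Section
\ref{s:wlc}.

\begin{mainthm}\label{thmA}
Let $n\geq4$ and $8\cos^2\alpha_2=1+2\cos(2\pi/n)$. The Parker--Will
representation with parameter $(0,\alpha_2)$ is the holonomy of a spherical CR
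uniformization of the Dehn surgery of $WLC$ on $T_1$ of type $(1,n-3)$.
\end{mainthm}

\begin{mainthm}\label{thmB}
Let $0\leq\alpha_2<\alpha_2^{\lim}$. The Parker--Will representation with
parameter $(0,\alpha_2)$ is the holonomy of a spherical CR uniformization of
the Dehn surgery of $WLC$ on $T_1$ of type $(1,-3)$.
\end{mainthm}

Discreteness of these groups is due to Parker, Wang and Xie \cite{PWX16} in the
first case and to Parker and Will in the second, where they also observe that
the manifold at infinity is Seifert fibered. Acosta deforms the Parker--Will
Ford domain and controls the intersections of its bisectors by parametrizing
tori in $\mathbb{CP}^2$ and projecting to visual spheres. We refer throughout
to the February 2018 version of his article. There the cases $4\leq n\leq8$
rely on \cite{PWX16}, uniformization comes from the Poincar\'e polyhedron
theorem, and uniformization for $\alpha_2<\pi/6$ is left as a conjecture. Ma
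and Xie have recently carried this strategy over to $(4,4,n)$ triangle groups
\cite{MX26}.

Our proof uses the same domains but studies them differently. The orbit of the
center of the domain is the vertex set of a triangulated plane. For a point
$[z]$ of the closed ball put $h(v)=|\ip zv|^2$. If two triangles $abc$ and
$abc'$ share an edge, then
\[
h(c)+h(c')\ \geq\ h(a)+h(b).
\]
This inequality and one estimate around a vertex imply that a local minimum of
$h$ is a global minimum. This replaces both the analysis of intersections of
bisectors and the Poincar\'e theorem. The faces are then described by a
reflection of a sphere, and the slope by two winding numbers. In the loxodromic
case we exchange the cusps and center the domain at a parabolic fixed point, so
nothing changes at $\alpha_2=\pi/6$.

Several ideas are borrowed. The domains are those of \cite{PWX16,PW17}. The
bigons, the quadrilaterals and the resulting octahedron come from \cite{PW17}.
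The exchange of the cusps and the recognition of the surgery by removing a
solid torus from the domain come from \cite{Aco19}. Our coordinates are a
Hermitian form of Tits' representation of a Coxeter group. The displayed
inequality is, up to sign, the rhombus inequality for hives \cite{KT99}, and the
passage from local to global minima is a standard principle of discrete
convexity, see \cite{BCCV22}. Sums of squares also drive the recent short proof
of the Goldman--Parker conjecture in \cite{GP26}, through a ping-pong argument.
No result from the articles named in this paragraph is assumed.

\paragraph{Outline of the article.}
Part \ref{p:1} lists the classical facts that we use. Part \ref{p:2} describes
the Whitehead link complement and the representations. Part \ref{p:3} reduces
the theorems to three conditions on a fundamental domain (Sections
\ref{s:strategy} to \ref{s:proof}) and then proves these conditions (Sections
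\ref{s:GC} to \ref{s:TD}).

\part{Geometric background}\label{p:1}

\section{The complex hyperbolic plane and three-manifolds}

Let $\ip\cdot\cdot$ be a Hermitian form of signature $(2,1)$ on $\CC^3$, linear
in the first variable. The negative lines form $\HH$ and the null lines form its
boundary $S^3$; see \cite{Gol99}. We write $[z]$ for the line through $z$. Two
nonzero nonpositive vectors are orthogonal only if they are null and
proportional. If $p$ is such a vector, the form is positive semidefinite on
$p^\perp$, and there we write $\|v\|^2=\ip vv$.

The limit set $\Lambda$ of a discrete group $\Gamma<\mathrm{PU}(2,1)$ is the set
of accumulation points of any orbit in $\HH$. It contains the fixed points of
parabolic elements. The domain of discontinuity is
$\Omega=S^3\setminus\Lambda$, and $\Gamma$ acts properly on it. If the action is
free, the holonomy of $\Gamma\backslash\Omega$ is the monodromy of the covering
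$\Omega\to\Gamma\backslash\Omega$.

The curves and surfaces below are locally semialgebraic, hence tame
\cite{Loj64}. Besides the Jordan--Schoenflies theorem we use two results of
topology.

\begin{thm}[Mostow--Prasad \cite{Pra73}]\label{t:mostow}
Every isomorphism between the fundamental groups of two complete hyperbolic
$3$-manifolds of finite volume is induced by an isometry.
\end{thm}

\begin{thm}[Waldhausen]\label{t:wald}
If a tame torus in $\TT^2\times\RR$ separates the two ends, then its inclusion
is an isomorphism on $\pi_1$, and the closure of each side is homeomorphic to
$\TT^2\times[0,\infty)$.
\end{thm}

Indeed, such a torus projects to $\TT^2$ with degree one. The projection is
therefore surjective, hence bijective, on $\pi_1$. By \cite[\S3]{Wal68}, a
closed incompressible surface in $\TT^2\times[0,1]$ is parallel to the boundary.

\part{Surgeries on the Whitehead link complement}\label{p:2}

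\section{The manifold and its representations}\label{s:wlc}

\subsection{The marking}

The manifold $WLC$ is hyperbolic of finite volume \cite[Chapter 3]{Thu}. Its
usual presentation, on two meridians $st$ and $tst$, can be written
\begin{equation}\label{e:pres}
\pi_1(WLC)=\langle s,t\mid ts^2t^3s=st^3s^2t\rangle .
\end{equation}
The meridian and the null-homologous longitude of $T_1$ are\footnote{In
\cite{Aco19} the last $t$ in $l_1$ is printed as $t^{-1}$. The word given here
is the one with the properties used there: it is null-homologous and maps to
the cube of the image of $m_1$.}
\[
m_1=t^{-2}s^{-1},\qquad l_1=t^{-2}s^{-1}ts^2ts^{-1}.
\]
The surgery of type $(a,b)$ is the Dehn filling that kills $l_1^am_1^b$.

The substitution $\varphi(s)=st^3$, $\varphi(t)=t^{-1}$ is an involution and
preserves the relation in \eqref{e:pres}. By Theorem \ref{t:mostow} it is
induced by a homeomorphism. This homeomorphism exchanges the cusps, because
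$\varphi(m_1)=(st)^{-1}$ is not homologous to a multiple of $m_1$. We mark the
second cusp $T_2$ by $m_2=\varphi(m_1)$ and $l_2=\varphi(l_1)$.

Any two matrices $S,T$ of order three define a representation $\rho$ by
$s\mapsto S$, $t\mapsto T$. It satisfies $\rho(l_i)=\rho(m_i)^3$ for $i=1,2$.

\subsection{A model made of two squares}

Let $x$ and $y$ be the translations of $\RR^2$ by $(2,0)$ and $(0,1)$. The torus
$\TT=\RR^2/\langle x,y\rangle$ is tiled by two unit squares, with two vertices.
Remove these vertices from the boundary of $\TT\times[0,\infty)$, and glue
$[0,1]^2$ to $[1,2]\times[0,1]$ by
\[
t(k,l)=(2-l,\,1-k).
\]
Call the result $N$. We also write $x,y,t$ for the corresponding elements of
$\pi_1(N)$.

\begin{lemma}\label{l:model}
There is a homeomorphism $N\to WLC$ that takes the end of
$\TT\times[0,\infty)$ to $T_1$ and induces $t\mapsto t$,
$y\mapsto s^{-1}m_1s$ and $xy^2\mapsto s^{-1}l_1s$.
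\end{lemma}

\begin{proof}
Write $kl$ for the point $(k,l)$. The four edges of $\TT$ form a single cycle:
\[
[00,01]\xrightarrow{t}[21,11]\xrightarrow{y^{-1}}[20,10]
\xrightarrow{t^{-1}}[10,11]\xrightarrow{t^{-1}}[11,01]
\xrightarrow{y^{-1}}[10,00]\xrightarrow{t}[20,21]\xrightarrow{x^{-1}}[00,01].
\]
Hence $\pi_1(N)=\langle x,y,t\mid xy=yx,\ x=ty^{-1}t^{-2}y^{-1}t\rangle$. Put
$s=t^{-2}y^{-1}$. Then $y=s^{-1}t^{-2}$ and $x=t^3s^2t$, and $xy=yx$ becomes the
relation in \eqref{e:pres}. Moreover $y=s^{-1}m_1s$ and $y^2x=s^{-1}l_1s$.

View $(\RR^2\times[0,\infty))\setminus\ZZ^2$ as the part of real hyperbolic
upper half-space above the hemispheres circumscribed about the unit squares.
Over each square lies half of a regular ideal octahedron, and the cycle above
has four angles $\pi/2$. So $N$ is glued from one regular ideal octahedron, with
angle $2\pi$ around each edge, and is complete hyperbolic of finite volume.
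Theorem \ref{t:mostow} gives the homeomorphism.
\end{proof}

\subsection{Parker--Will representations}

For the form $z_1\bar w_3+z_2\bar w_2+z_3\bar w_1$, the representation with
parameter $(0,\alpha_2)$, $|\alpha_2|<\pi/2$, is given by
\[
S=\begin{pmatrix}1&\sqrt2e^{-i\alpha_2}&-1\\-\sqrt2e^{i\alpha_2}&-1&0\\
-1&0&0\end{pmatrix},\qquad
T=\begin{pmatrix}0&0&-1\\0&-1&-\sqrt2e^{-i\alpha_2}\\
-1&\sqrt2e^{i\alpha_2}&1\end{pmatrix}.
\]
We use other coordinates. For $\tau\in\CC$, define a Hermitian form on a basis
$e_1,e_2,e_3$ by
\[
\ip{e_i}{e_i}=2,\qquad \ip{e_1}{e_3}=\ip{e_2}{e_3}=-1,\qquad
\ip{e_1}{e_2}=-\tau .
\]
Its determinant is $5-|\tau|^2-|1+\tau|^2$, and its signature is $(2,1)$ when
this number is negative. Put
\[
R_iz=z-\ip z{e_i}e_i,\qquad S=R_3R_1,\qquad T=R_3R_2,\qquad U=S^{-1}T=R_1R_2 .
\]
Then $S$ and $T$ have as eigenvalues the three cube roots of unity, so they
define a representation $\rho_\tau$. We have $\tr U=|\tau|^2-1$ and
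$\tr ST=|1+\tau|^2-1$.

\begin{lemma}\label{l:reps}
The Parker--Will representation with parameter $(0,\alpha_2)$ is $\rho_\tau$
for $\tau=-1-2e^{2i\alpha_2}$. For every $\tau$, the representation
$\rho_\tau\circ\varphi$ is conjugate to $\rho_{-1-\tau}$, and $\rho_\tau$ is
conjugate to $\rho_{\bar\tau}$ by an antiholomorphic isometry.
\end{lemma}

\begin{proof}
For the first claim take $e_1=-(0,\sqrt2e^{i\alpha_2},1)$,
$e_2=-(1,\sqrt2e^{-i\alpha_2},0)$ and $e_3=(1,0,1)$. For the second, replace
$e_2$ by $-R_3e_2=-e_2-e_3$. This changes $\tau$ to $-1-\tau$ and $(S,T)$ to
$(S,T^{-1})$. For the third, conjugate the coordinates.
\end{proof}

\part{The fundamental domain}\label{p:3}

\section{Statements and strategy of proof}\label{s:strategy}

From now on we assume
\[
|\tau|=2\cos\theta,\qquad \theta=\pi/n,\qquad n\in\{4,5,\dots,\infty\},\qquad
r:=|1+\tau|\geq2,\qquad \im\tau\geq0 .
\]
Let $\Gamma=\langle S,T\rangle$ and $M=\Gamma\backslash\Omega$.

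\begin{thm}\label{t:main}
The group $\Gamma$ is discrete and acts freely on $\Omega$. In each of the
following cases $M$ is the manifold indicated, and its holonomy is $\rho_\tau$.
\begin{enumerate}
\item If $n<\infty$ and $r=2$, it is the filling of $WLC$ that kills
$l_1m_1^{n-3}$.
\item If $n=\infty$ and $r=2$, it is $WLC$.
\item If $n=\infty$ and $r>2$, it is the filling of $WLC$ that kills
$l_2m_2^{-3}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
For $\tau=-1-2e^{2i\alpha_2}$ we have $|1+\tau|=2$ and
$|\tau|^2=1+8\cos^2\alpha_2$. In Theorem \ref{thmA} this gives
$|\tau|=2\cos(\pi/n)$, and case 1 applies to $\tau$ or to $\bar\tau$. In Theorem
\ref{thmB} it gives $|\tau|>2$, so case 3 applies to $-1-\tau$. We then use
Lemma \ref{l:reps} and the homeomorphism inducing $\varphi$.
\end{proof}

Case 2 is the uniformization of Parker and Will. To prove Theorem \ref{t:main}
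we define a domain $E\subset S^3$ and state three conditions on it. They concern
the global combinatorics (GC), the topology of the faces (TF), and the topology
of the domain (TD). Together they identify $M$, minus at most one knot, with
$N$.

\section{Notation and the three conditions}\label{s:notation}

\subsection{The triangulated plane}

Write $1+\tau=r\zeta$ and $\tau=|\tau|e^{2i\psi}$. Since $\tau$ is not a
negative real number, we can take $0\leq\psi<\pi/2$. Define $p\in\CC^3$ by
$\ip p{e_1}=\ip p{e_2}=0$ and $\ip p{e_3}=-1$. By Cramer's rule,
\[
\ip pp=-\epsilon,\qquad\text{where}\quad
\epsilon=\frac{4-|\tau|^2}{|\tau|^2+r^2-5}\in[0,2].
\]
The vectors $\nu_{-1}=-e^{i\psi}e_2$ and $\nu_0=e^{-i\psi}e_1$ span $p^\perp$
and have product $2\cos\theta$. Extend them by
$\nu_{j-1}+\nu_{j+1}=2\cos\theta\,\nu_j$. Then
\[
\ip{\nu_j}{\nu_k}=2\cos((j-k)\theta),\qquad U\nu_j=\nu_{j+2}.
\]
If $n<\infty$, then $[p]\in\HH$ and $U$ acts on $p^\perp$ as a complexified
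rotation of angle $2\theta$. If $n=\infty$, then $[p]\in S^3$ and $U$ is
unipotent.

Let $\X$ be the tessellation of the real hyperbolic plane by equilateral
triangles with angles $\theta$, ideal if $n=\infty$. Color its triangles
alternately white and black. Fix a vertex $p$, with neighbors $q_j$ in cyclic
order, and let $pq_0q_1$ be white. Indices are taken modulo $2n$, or in $\ZZ$ if
$n=\infty$. The group $\Delta$ of color-preserving symmetries is the $(3,3,n)$
reflection group. It is generated by the reflections $q_j\mapsto q_{1-j}$ and
$q_j\mapsto q_{-1-j}$, which generate the stabilizer of $p$, and by the
reflection exchanging $p$ and $q_0$. Its orientation-preserving subgroup
$\Delta^+$ is transitive on vertices and simply transitive on unoriented edges.

The maps $R_1,R_2,R_3$ satisfy the relations of these three reflections, and
$R_1,R_2$ fix the vector $p$. So there is an equivariant assignment of a vector
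of norm $-\epsilon$ to each vertex. We use the same letter for a vertex and its
vector. Thus
\[
q_0=p+e_3,\qquad q_1=q_0+e_1,\qquad q_{-1}=q_0+e_2,\qquad Uq_j=q_{j+2}.
\]
Adjacent vertices have product $-1-\epsilon$, and
\begin{equation}\label{e:zigzag}
q_{j+1}-q_j=e^{(-1)^ji\psi}\,\nu_j .
\end{equation}

\begin{defn}
For a nonzero nonpositive vector $z$ and a vertex $v$, put
\[
h(v)=h_z(v)=|\ip zv|^2,\qquad g_j=h(q_j)-h(p),\qquad f_j=\ip z{q_j}/\ip zp .
\]
The domain, its faces and their boundary curves are
\[
E=\{[z]\in S^3\mid g_j\geq0\text{ for all }j\},\qquad F_j=E\cap\{g_j=0\},\qquad
G_j=S^3\cap\{g_j=g_{j+1}=0\}.
\]
We put $\partial E=\bigcup_jF_j$. A point $[z]\in S^3$ is \emph{exceptional} if
$h_z$ vanishes at a vertex, or is constant on the four vertices of two triangles
sharing an edge.
\end{defn}

\subsection{The conditions}

\begin{itemize}
\item[(GC)] The group $\Gamma$ is discrete and acts freely on $\Omega$. The set
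$E\cap\Omega$ consists of the non-exceptional points of $E$. The manifold $M$ is
obtained from $\modU(E\cap\Omega)$ by gluing $F_{-1}$ to $F_0$ by $T$.

\item[(TF)] The set $\partial E$ is a surface and contains disjoint sets $P_j$.
If $r=2$ they are its exceptional points. If $r>2$ they are arcs in $\Omega$
whose union projects to a knot in $M$. After each $P_j$ is shrunk to a point:
\begin{itemize}
\item $G_j$ is a circle with three vertices $P_{j-1},P_j,P_{j+1}$;
\item $F_j$ is bounded by $G_{j-1}$ and $G_j$, and is the union of a bigon $B_j$
with vertices $P_{j-1},P_j$ and a quadrilateral
$Q_j=(P_{j-2},P_{j-1},P_{j+1},P_j)$;
\item $U$ shifts all indices by $2$, and $T$ maps $B_{-1}$ to $B_0$ and $Q_{-1}$
to $Q_0$, with $(P_{-3},P_{-2},P_{-1},P_0)\mapsto(P_1,P_{-1},P_0,P_{-2})$.
\end{itemize}
The bigon $B_0$ minus its vertices embeds in $M$.
\end{itemize}

Flatten each bigon to an edge, and label the point $(k,l)\in\ZZ^2$ by
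$P_{k+2l-3}$. Then (TF) says that $\partial E$ becomes the unit square grid
modulo the translations $(2,-1)$ and, if $n<\infty$, $(0,n)$. The element $U$
acts as $y$, so $\modU\partial E$ becomes $\TT$. The quadrilaterals $Q_{-1}$ and
$Q_0$ become $[0,1]^2$ and $[1,2]\times[0,1]$, and $T$ becomes $t$.

\begin{itemize}
\item[(TD)] There is a $U$-invariant set $K\subset E\setminus\partial E$ such
that
\[
\modU(E\setminus K)\cong(\modU\partial E)\times[0,\infty).
\]
If $n=\infty$, then $K=\{[p]\}$. If $n<\infty$, then $K$ is a circle, and for
$r=2$ the class $(2,n-1)$ on $\partial E$ is homotopic in $E\setminus K$ to a
meridian of $K$.
\end{itemize}

\section{Proof of Theorem \ref{t:main} from the conditions}\label{s:proof}

Let $M'$ be $M$ minus the image of $K$ if $n<\infty$, and minus the image of the
arcs $P_j$ if $r>2$. By (GC) and (TD), $M'$ is obtained from
$(\modU\partial E)\times[0,\infty)$ by deleting the $P_j$ from the boundary and
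gluing the two faces by $T$. Shrinking the deleted arcs to points does not
change this space. The two bigons are glued to each other and give a properly
embedded strip $\RR\times[0,1]$ in $M'$. Collapsing its transverse segments
changes the homeomorphism type neither of $M'$ nor of the product. What remains
is the gluing that defines $N$. By Lemma \ref{l:model}, $M'\cong WLC$.

Both $x$ and $y$ shift the labels $P_j$ by $2$. So the monodromy of
$\Omega\to M$ is $x,y\mapsto U$ and $t\mapsto T$. It sends $s=t^{-2}y^{-1}$ to
$T^{-2}U^{-1}=S$, and is therefore $\rho_\tau$.

In case 2 we have $M=M'$. In case 1, $M$ is a filling of $T_1$. By (TD) it kills
$xy^{n-1}$, which is conjugate to $l_1m_1^{n-3}$. In case 3, $M$ is a filling of
$T_2$, and the primitive class $l_2^am_2^b$ that it kills has trivial holonomy.
This holonomy is $(ST)^{-3a-b}$, and $ST$ is loxodromic since $\tr ST>3$. Hence
$(a,b)=\pm(1,-3)$. \qed

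\section{Global combinatorics (GC)}\label{s:GC}

In this section $z$ is nonzero and $\ip zz\leq0$.

\subsection{Two inequalities}

\begin{lemma}\label{l:rhombus}
For every $j$ we have $g_{j-1}+g_{j+1}\geq g_j-\ip zz$. If $z$ is null and
equality holds, then $r=2$ and $g_{j-1}=g_{j+1}$. For $r=2$ there are exactly
two points of $S^3$ where $g_{-1}=g_0=g_1=0$. Their products with
$(p,q_0,q_1,q_{-1})$ are proportional to
\begin{equation}\label{e:cusps}
(1,\zeta,1,\zeta)\qquad\text{and}\qquad(\zeta,1,1,\zeta).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $j=0$. The products of $z=z_1e_1+z_2e_2+z_3e_3$ with
$p,q_0,q_1,q_{-1}$ are
\[
-z_3,\qquad z_3-z_1-z_2,\qquad z_1-r\bar\zeta z_2,\qquad z_2-r\zeta z_1 .
\]
Expanding, we get
\begin{align*}
h(p)+h(q_0)&=\ip zz-(|z_1|^2+|z_2|^2)+2r\re(\zeta z_1\bar z_2),\\
h(q_1)+h(q_{-1})&=(1+r^2)(|z_1|^2+|z_2|^2)-4r\re(\zeta z_1\bar z_2).
\end{align*}
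The difference is
\begin{equation}\label{e:sos}
g_1+g_{-1}-g_0=-\ip zz+3r\,|\zeta z_1-z_2|^2+(r-1)(r-2)(|z_1|^2+|z_2|^2).
\end{equation}
This proves the inequality. Since $e_3$ is positive, $(z_1,z_2)\neq(0,0)$. So
equality forces $r=2$ and $z_2=\zeta z_1$. Scale so that $z_1=-1$. The last two
products are then $1$ and $\zeta$, and the first two have sum $1+\zeta$. Here
$\zeta\neq\pm1$, because $|2\zeta-1|=|\tau|\in[\sqrt2,2]$. So the four moduli are
equal exactly in the two cases \eqref{e:cusps}. These two vectors are null by
\eqref{e:sos}.
\end{proof}

Adding two consecutive inequalities gives
\begin{equation}\label{e:three}
g_j+g_{j+3}\geq-2\ip zz .
\end{equation}

\begin{lemma}\label{l:far}
For $4\leq k\leq n$, with $k$ finite, there is $c_k>0$ such that
\[
g_j+g_{j+k}\geq-2\ip zz+c_k\,h(p).
\]
If $n=\infty$, then $c_k\to\infty$.
\end{lemma}

\begin{proof}
Put $m=q_j+q_{j+k}-2p$. Each $q_i-p$ has norm $2$ and product $-1$ with $p$.
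Hence $\ip mp=-2$ and $\ip mm=8-\|q_{j+k}-q_j\|^2$. The vector $2z+\ip zp\,m$ is
orthogonal to $p$, so
\[
0\leq4\ip zz+4\re\big(\overline{\ip zp}\ip zm\big)+\ip mm\,h(p).
\]
The inequality $|b|^2-|a|^2\geq2\re(\bar a(b-a))$ gives
$g_j+g_{j+k}\geq2\re\big(\overline{\ip zp}\ip zm\big)$. So we can take
$c_k=\frac12(\|q_{j+k}-q_j\|^2-8)$, and must show that it is positive.

By \eqref{e:zigzag}, $q_{j+k}-q_j=\cos\psi\sum\nu_l+i\sin\psi\sum(-1)^l\nu_l$,
with sums over $j\leq l<j+k$. The products of the $\nu_l$ are real, so
\[
\|q_{j+k}-q_j\|^2\geq\cos^2\psi\,\Big\|\sum\nu_l\Big\|^2
=2\cos^2\psi\,\frac{\sin^2(k\theta/2)}{\sin^2(\theta/2)} .
\]
The fraction is read as $k^2$ if $n=\infty$. It increases with $k$ for $k\leq n$,
and for $k=4$ it equals $\kappa^2(2+\kappa)$, where
$\kappa=|\tau|\in[\sqrt2,2]$. Since $r\geq2$, we have
\[
2\kappa\cos^2\psi=\kappa+\re\tau\geq\tfrac12(3-\kappa)(1+\kappa).
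\]
Finally $\kappa(3-\kappa)\geq2$, so
$\|q_{j+k}-q_j\|^2\geq(1+\kappa)(2+\kappa)\geq4+3\sqrt2>8$.
\end{proof}

\begin{lemma}\label{l:local}
We have $F_j=S^3\cap\{g_j=0,\ g_{j\pm1}\geq0\}$ and $G_j=F_j\cap F_{j+1}$. At a
point of $E$, the indices $j$ with $g_j=0$ are consecutive, and there are at
most four of them. If there are three or more, the point is exceptional.
\end{lemma}

\begin{proof}
Suppose $g_0=0$. Lemma \ref{l:rhombus} gives $g_{\pm2}\geq g_{\pm1}$ and
$g_{-1}\geq-g_1$. For all other $k$, \eqref{e:three} and Lemma \ref{l:far} give
$g_k\geq0$. This proves the first sentence.

At a point of $\partial E$ we have $h(p)>0$, since $p,q_0,q_1$ are linearly
independent and $h(p)=0$ only at $[z]=[p]$, where every $g_j$ equals $1$. By
Lemma \ref{l:far}, two indices where $g$ vanishes are at distance at most $3$.
If $g_j=g_{j+2}=0$, then $g_{j+1}=0$ by Lemma \ref{l:rhombus}. If
$g_j=g_{j+3}=0$, the two inequalities summed in \eqref{e:three} are equalities,
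so $g_{j+2}=g_j=0$ and $g_{j+1}=g_{j+3}=0$. The remaining claims follow.
\end{proof}

\subsection{Convexity}

Distances between vertices are measured in the edge graph of $\X$. A vertex is a
\emph{local minimum} of $h$ if no neighbor has a smaller value.

\begin{prop}\label{p:convex}
\begin{enumerate}
\item Every local minimum of $h_z$ is a global minimum.
\item If $z$ is negative, then $h_z$ is proper: its sublevel sets are finite.
\item If $[z]\in S^3$ is not exceptional, the minima of $h_z$, if there are any,
are the vertices of one simplex of $\X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u,v,w$ be a path with $u$ and $w$ at distance $2$. Then $u$ and $w$ have a
common neighbor $v'$ such that
\begin{equation}\label{e:midpoint}
h(w)-h(v)\geq h(v')-h(u)-\ip zz .
\end{equation}
To see this, use $\Delta$ to arrange that $v=p$, $u=q_j$ and $w=q_{j+k}$ with
$2\leq k\leq n$. If $k=2$, take $v'=q_{j+1}$ and use Lemma \ref{l:rhombus}.
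Otherwise take $v'=v$ and use \eqref{e:three} or Lemma \ref{l:far}.

Fix a vertex $v_0$. Let $\delta_k$ be the infimum of $h(w)-h(v)$ over the edges
$vw$ with $v$ at distance $k-1$ and $w$ at distance $k$ from $v_0$. If $u,v,w$
are at distances $k-1,k,k+1$ from $v_0$, then $v'$ is at distance $k$. So
\eqref{e:midpoint} gives
\[
\delta_{k+1}\geq\delta_k-\ip zz .
\]

If $v_0$ is a local minimum, then $\delta_1\geq0$. Hence $h$ is nondecreasing
along every geodesic issuing from $v_0$, which proves 1. If another minimum is
not adjacent to $v_0$, then $h$ is constant on a geodesic of length $2$. For
null $z$, Lemma \ref{l:local} at its middle vertex shows that $[z]$ is
exceptional. Pairwise adjacent vertices of $\X$ span a simplex, so this proves
3.

Let $z$ be negative. Since $\delta_1\geq-h(v_0)$, the value of $h$ tends to
infinity with the distance from $v_0$. This proves 2 if $n<\infty$. If
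$n=\infty$, each vertex $w\neq v_0$ has a neighbor $v$ closer to $v_0$ with
$h(v)\leq h(w)+h(v_0)$. By Lemma \ref{l:far}, each vertex has only finitely many
neighbors below a given level. By induction $h$ is proper on each sphere around
$v_0$, and 2 follows.
\end{proof}

\subsection{The domain of discontinuity}

Fix a negative vector $o$. An element $\gamma\in\Delta^+$ is determined by the
vertices $\gamma p$ and $\gamma q_0$. Since $h_o$ is proper, only finitely many
$\gamma$ have their matrix in a given bounded set. So $\Gamma$ is discrete, and
the kernel of $\Delta^+\to\mathrm{PU}(2,1)$ is finite. A finite normal subgroup
of a Fuchsian triangle group is trivial, so we may identify $\Gamma$ with
$\Delta^+$.

\begin{prop}\label{p:omega}
A point $[z]\in S^3$ lies in $\Omega$ if and only if it is not exceptional and
$h_z$ has a minimum. In that case, for $z'$ null and close to $z$, every minimum
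of $h_{z'}$ is a minimum of $h_z$.
\end{prop}

\begin{proof}
Exceptional points are parabolic fixed points, and so lie in $\Lambda$. Indeed,
if $h_z(p)=0$, then $n=\infty$ and $[z]=[p]$ is fixed by $U$. The first point of
\eqref{e:cusps} is orthogonal to $q_1-p=e_1+e_3$ and to $q_{-1}-q_0=e_2$. It is
therefore fixed by $ST=(R_3R_1R_3)R_2$, which is nontrivial and has trace $3$.
The second point is its image under $R_3$. Every exceptional point is the image
of one of these under $\Gamma$.

Let $[z]\in\Omega$. The points $[v]$, for $v$ a vertex, form together with
$\Lambda$ a compact set not containing $[z]$. On this set
$|\ip z\cdot|^2/|\ip o\cdot|^2$ is continuous and positive. So $h_z$ is bounded
below by a positive multiple of $h_o$, and has a minimum.

Conversely, suppose that $[z]$ is not exceptional and that $h_z$ is minimal on
the simplex $\sigma$. Let $z'$ be nonpositive and close to $z$. Then $h_{z'}$ is
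larger at each vertex outside $\sigma$ and adjacent to it than at each vertex of
$\sigma$. (For $n=\infty$, Lemma \ref{l:far} reduces this to finitely many
strict inequalities.) So some vertex of $\sigma$ is a local, hence global,
minimum of $h_{z'}$.

Suppose that $\gamma_i[o]\to[z]$ for distinct $\gamma_i\in\Gamma$. Along a
subsequence, one vertex $v$ of $\sigma$ minimizes every $h_{\gamma_io}$. Then
$\gamma_i^{-1}v$ minimizes $h_o$, so it takes finitely many values. Thus
infinitely many $\gamma_i$ lie in one coset of the stabilizer of $v$. But this
stabilizer is finite, or is generated by a parabolic element fixing
$[v]\neq[z]$. This contradiction shows that $[z]\in\Omega$.

Finally, a null $z'$ close to $z$ is also in $\Omega$. Its minima form a simplex
which contains a vertex of $\sigma$ and no neighbor of $\sigma$ outside
$\sigma$. So they lie in $\sigma$.
\end{proof}

\begin{proof}[Proof of (GC)]
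By Proposition \ref{p:convex}, $[z]\in\gamma E$ if and only if $\gamma p$
minimizes $h_z$. By Proposition \ref{p:omega}, $E\cap\Omega$ is the set of
non-exceptional points of $E$, and its translates, indexed by the vertices of
$\X$, form a locally finite closed cover of $\Omega$. If $[z]$ and $\gamma[z]$
lie in $E\cap\Omega$, then $\gamma^{-1}p$ is $p$ or some $q_j$. Since $Tp=q_0$
and $T^{-1}p=q_{-1}$, the element $\gamma$ lies in $\langle U\rangle$ or in
$\langle U\rangle T^{\pm1}\langle U\rangle$. This gives the description of $M$.

An element fixing a point of $\Omega$ preserves its simplex of minima, so it is
conjugate to a power of $U$, $S$ or $T$. The nontrivial powers of these elements
fix no point of $S^3\setminus\{[p]\}$. Hence the action is free.
\end{proof}

\section{Topology of the faces (TF)}\label{s:TF}

\subsection{The curves $G_j$}

The Gram matrix of the vertices $u,v,w$ of a triangle has entries $-\epsilon$ on
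the diagonal and $-1-\epsilon$ elsewhere. Inverting it gives, for every vector
$z$,
\begin{equation}\label{e:norm}
\ip zz=|\ip zu|^2+|\ip zv|^2+|\ip zw|^2
-\frac{1+\epsilon}{2+3\epsilon}\,|\ip z{u+v+w}|^2 .
\end{equation}
So $G_0$ is given by $|f_0|=|f_1|=1$ and
\[
|1+f_0+f_1|^2=\frac{3(2+3\epsilon)}{1+\epsilon}=:5+4\cos\phi .
\]
This number lies in $[6,8]$, so we can take $0<\phi<\pi/2$. Write
$f_0=e^{i(\sigma+\delta)}$ and $f_1=e^{i(\sigma-\delta)}$, with
$|\delta|\leq\pi/2$ and $|\sigma|\leq\pi$. The equation becomes
\begin{equation}\label{e:giraud}
\cos\delta\,(\cos\sigma+\cos\delta)=1+\cos\phi .
\end{equation}
It has two opposite solutions $\delta$ if $|\sigma|<\phi$, the solution
$\delta=0$ if $|\sigma|=\phi$, and none otherwise. Thus $G_0$, and by symmetry
every $G_j$, is a simple closed curve.

For a vertex $v$ of a triangle, define the \emph{$v$-point} of the triangle by
requiring that $\ip zv=e^{\pm i\phi}$ and that the products with the other two
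vertices be $1$. The sign is $+$ for white triangles and $-$ for black ones.
These points are null by \eqref{e:norm}, and $\Gamma$ permutes them according to
its action on $\X$. The curve $G_j$ contains the three points of the triangle
$pq_jq_{j+1}$.

If $r=2$, then $\zeta=e^{i\phi}$, because the vectors \eqref{e:cusps} are null
and $\im\zeta>0$. The first of them is the $q_0$-point of $G_0$ and the
$p$-point of $G_{-1}$. The second is the $p$-point of $G_0$ and the $q_0$-point
of $G_{-1}$.

\subsection{The face $F_0$}

Let $\iota$ be the antilinear map that exchanges $e_1$ and $e_2$ and fixes
$e_3$. Then $J=R_3\iota$ is an antiunitary involution which exchanges $p$ with
$q_0$ and $q_1$ with $q_{-1}$. It maps the $p$-, $q_0$- and $q_1$-points of
$G_0$ to the $q_0$-, $p$- and $q_{-1}$-points of $G_{-1}$.

Complete the negative vector $q_0+p$ and the positive vector $q_0-p$ to an
orthogonal basis by a vector fixed by $J$. In the corresponding ball
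coordinates, $J(w_1,w_2)=(-\bar w_1,\bar w_2)$, and
$\Sigma=S^3\cap\{g_0=0\}$ is the round sphere $\re w_1=0$. So $J$ acts on
$\Sigma$ as the reflection in an equator.

The function $g_1$ takes both signs on $\Sigma$. Indeed, give $z$ the products
$(1,1,\lambda)$ with $(p,q_0,q_1)$, where $\lambda\in\RR$. Then \eqref{e:norm}
is positive at $\lambda=-1$, negative at $\lambda=1$, and positive for large
$\lambda$. Hence $D=\Sigma\cap\{g_1<0\}$ is one of the two open disks bounded by
$G_0$. By Lemma \ref{l:local},
\[
F_0=\Sigma\setminus(D\cup JD).
\]
On the equator $g_1=g_{-1}$, so $g_1\geq0$ there by Lemma \ref{l:rhombus}.
Therefore $D$ lies in one hemisphere.

If $r=2$, then $G_0$ touches the equator exactly at its $p$-point and its
$q_0$-point, since $J$ fixes both points \eqref{e:cusps}. If $r>2$, then $G_0$
misses the equator. In this case join its $p$-point and its $q_0$-point to the
equator by two disjoint arcs across the annulus between the two curves, and
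double these arcs by $J$.

In both cases $F_0$ is an annulus cut by two disjoint transverse arcs, which are
shrunk to points when $r=2$. Each of the two pieces lies between an arc of $G_0$
joining the $p$-point to the $q_0$-point and the mirror image of that arc. One
piece is therefore a bigon $B_0$. The other, $Q_0$, has two more vertices: the
$q_1$-point of $G_0$ and the $q_{-1}$-point of $G_{-1}$.

\begin{proof}[Proof of (TF)]
The group $\Gamma$ is simply transitive on edges, so we can transport this
decomposition equivariantly from the edge $pq_0$ to every edge, and in
particular to every $F_j$. Let $P_j$ be the union of the two transverse arcs,
in $F_j$ and $F_{j+1}$, that start at the $p$-point of $G_j$. It ends at the
$q_j$-point of $G_{j-1}$ and at the $q_{j+1}$-point of $G_{j+1}$. When $r=2$ it
is a single point. So the $q_j$-, $p$- and $q_{j+1}$-points of $G_j$ lie in
$P_{j-1}$, $P_j$ and $P_{j+1}$ respectively, and $B_j$ and $Q_j$ have the stated
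vertices.

By Lemma \ref{l:local}, the only incidences between faces are those obtained by
gluing $F_j$ to $F_{j+1}$ along $G_j$. So $\partial E$ is a chain of annuli, in
which the disjoint arcs $P_j$ are shrunk if $r=2$. In particular it is a
surface.

The element $T$ maps $(p,q_{-2},q_{-1},q_0)$ to $(q_0,q_1,p,q_{-1})$. So it maps
the $q_{-1}$-, $p$- and $q_0$-points of $G_{-1}$ to the $p$-, $q_0$- and
$q_{-1}$-points of $G_{-1}$. It also maps the $q_{-2}$-point of $G_{-2}$ to the
$q_1$-point of $G_0$. This is the stated action on the $P_j$.

The two sides of $B_0$ belong to triangles of different colors, and the
stabilizer of a triangle permutes the three arcs of its curve cyclically. So
$B_0$ minus its vertices embeds in $M$. If $r>2$, there are two orbits of marked
points, one for each color, and two orbits of transverse arcs, each joining
points of different colors. They form a knot in $M$.
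\end{proof}

\section{Topology of the domain (TD)}\label{s:TD}

We will find a $U$-invariant curve $C$, disjoint from $E$, such that
$\modU(S^3\setminus(C\cup K))$ is homeomorphic to $\TT^2\times\RR$, with one end
inside $E$ and the other outside. The torus $\modU\partial E$ then separates the
ends, and Theorem \ref{t:wald} gives the product structure in (TD). We normalize
null vectors by $\ip zp=1$.

\subsection{The parabolic case}

Let $n=\infty$ and $\xi=\ip z{\nu_0}$. Here $p^\perp$ is spanned by $p$ and
$\nu_0$, so $f_j-f_0$ is an affine function of $\xi$. The vector $z+q_j$ lies in
$p^\perp$, and computing its norm gives
\[
\re f_j=\tfrac14|\xi+\ip{q_j}{\nu_0}|^2 .
\]
Thus $(\xi,\im f_0)$ identifies $S^3\setminus\{[p]\}$ with $\CC\times\RR$. In
these coordinates each $|f_j|^2$ is convex and proper, and $U$ is the
composition of a translation and a shear in the $\RR$ direction.

Let $C$ be the polygonal line through the points $[q_j]$. We have $f_j=0$ at
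$[q_j]$ and $f_j=1$ at $[q_{j+1}]$, so by convexity $C$ misses $E$. By
\eqref{e:zigzag}, $\re\xi$ decreases by $2\cos\psi$ along each segment. Hence
$C$ meets each plane $\re\xi=\text{constant}$ once. The quotient of its
complement by $U$ is a bundle of punctured planes over the circle, with a shear
as monodromy, so it is $\TT^2\times\RR$. The end at infinity lies in $E$,
because the sets $\{|f_j|\leq1\}$ are compact and fall into two orbits under
$U$.

\subsection{The elliptic case}

Let $n<\infty$ and $c=1+1/\epsilon\geq3/2$. For real $\lambda$ put
$\uu_\lambda=(\cos\lambda\theta,\sin\lambda\theta)$ and
$\uu'_\lambda=(-\sin\lambda\theta,\cos\lambda\theta)$. Identify $p^\perp$ with
$\CC^2$ so that $\nu_j=\sqrt2\,\uu'_{j+1/2}$. Write $q_j=cp+w_j$ with
$w_j\in p^\perp$. The $w_j$ have sum zero, so \eqref{e:zigzag} gives
\[
w_j=a\,\uu_j-(-1)^jib\,\uu'_j,\qquad
a=\frac{\cos\psi}{\sqrt2\sin(\theta/2)},\qquad
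b=\frac{\sin\psi}{\sqrt2\cos(\theta/2)} .
\]
The values of $\ip{q_0}{q_0}$ and $\ip{q_0}{q_1}$ give $a^2+b^2=c+1$ and
$(a^2-b^2)\cos\theta=c$. Hence
\begin{equation}\label{e:ab}
b^2<\tfrac12\leq c-1,\qquad c+\tfrac12<a^2\leq c+1,\qquad
a^2\sin^2(\theta/2)\leq\tfrac12 .
\end{equation}
A point of $S^3$ is $z=-(p/\epsilon+Z)$, where $Z=X+iY$ with $X,Y\in\RR^2$ and
$\|Z\|^2=c-1$. With the bilinear dot product,
\[
f_j=c-a\,Z\cdot\uu_j-(-1)^jib\,Z\cdot\uu'_j .
\]
Let $K=\{X=0\}$ and $C=\{Y=0\}$. They form a Hopf link, and $U$ rotates both $X$
and $Y$ by $2\theta$. So the quotient of the link complement is
$\TT^2\times\RR$.

On $K$ we have $\re f_j\geq c-b\sqrt{c-1}>1$, so
$K\subset E\setminus\partial E$. A point of $C$ is
$Z=\sqrt{c-1}\,\uu_{j+\lambda}$ with $|\lambda|\leq1/2$. By \eqref{e:ab},
$c<a^2\cos^2\lambda\theta\leq c+1$. Therefore
\[
c-\re f_j=\sqrt{c-1}\,a\cos\lambda\theta\in\big(c-\tfrac34,\,c\big),\qquad
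(\im f_j)^2=(c-1)b^2\sin^2\lambda\theta\leq b^2a^2\sin^2\lambda\theta<\tfrac14 .
\]
So $|f_j|^2<13/16$, and $C$ misses $E$.

\subsection{The slope}

Let $n<\infty$ and $r=2$. A loop in $S^3\setminus(C\cup K)$ is determined up to
homotopy by the winding numbers of $X$ and $Y$. A meridian of $K$ has winding
numbers $\pm(1,0)$. We compute these numbers for two loops on $\partial E$.

Use the coordinates $\xi=Z\cdot\uu_{1/2}$ and $\eta=Z\cdot\uu'_{1/2}$, and put
$\omega=a\cos(\theta/2)+ib\sin(\theta/2)$. Then $f_0+f_1=2c-2\omega\xi$ and
$f_0-f_1=\sqrt2e^{-i\psi}\eta$. On $G_0$, in the parameters of \eqref{e:giraud},
\[
\xi=\frac{c-e^{i\sigma}\cos\delta}{\omega},\qquad
\im\eta=\sqrt2\,\cos(\sigma+\psi)\sin\delta .
\]
The argument of the numerator has absolute value at most
$\arcsin(2/3)<\pi/4$, and is negative when $\sigma>0$. Also
$0\leq\arg\omega<\pi/8$, since $b<a$. Consequently, on $G_0$:
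\begin{enumerate}
\item[(i)] $\re\xi>0$ everywhere;
\item[(ii)] $\im\xi<0$ where $\sigma>0$;
\item[(iii)] $\im\eta$ has the sign of $\delta$ where $\sigma\leq0$.
\end{enumerate}
The points $P_{-1}$, $P_0$, $P_1$ have parameters
$(\sigma,\delta)=(\phi/2,\phi/2)$, $(-\phi,0)$, $(\phi/2,-\phi/2)$.

On the edge of $G_0$ from $P_{-1}$ to $P_1=UP_{-1}$ we have $\sigma>0$. By (i)
and (ii), each of $X$ and $Y$ stays in an open half-plane. Each therefore turns
by an angle in $(-\pi,\pi)$ that is congruent to $2\theta$, that is, by exactly
$2\theta$. The $n$ translates of this edge under $U$ form a loop of class
$(0,n)$, with winding numbers $(1,1)$.

The loop $G_0$, oriented as $P_{-1},P_0,P_1$, has class $(2,-1)$. By (i), $X$
does not wind along it. Since $\partial E$ is incompressible in
$S^3\setminus(C\cup K)$ by Theorem \ref{t:wald}, the winding number of
$Y=(\im\xi,\im\eta)$ is not zero. By (ii) and (iii), $Y$ can meet the ray
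$\{\im\xi>0,\ \im\eta=0\}$ only at $P_0$, where $\im\eta$ passes from positive
to negative. So the winding numbers of $G_0$ are $(0,-1)$.

The class $(0,n)+(2,-1)=(2,n-1)$ thus has winding numbers $(1,0)$. The inclusion
of $E\setminus K$ in $S^3\setminus(C\cup K)$ is a homotopy equivalence, so this
class is homotopic in $E\setminus K$ to a meridian of $K$. This proves (TD), and
completes the proof of Theorem \ref{t:main}. \qed

\end{document}
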